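\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}^{n+1}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\Dt}{\mathcal{D}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Class estimates on sampling sets]{Tauberian class estimates on sampling sets and beyond Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

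\begin{abstract}
A theorem of Pilipovi\'c and Vindas says that a tempered distribution with values in a locally convex space takes values in a narrower Banach space $E$, up to a term with spectrum at the origin, if its regularizing transform with a non-degenerate kernel satisfies a weighted $L^1$ estimate in $E$ on the upper half-space. We improve this theorem in two directions. First, the estimate is only needed on a subset, which may be discrete. Any set whose hyperbolic mesh tends to zero at infinity will do, whereas no fixed mesh suffices in general. A condition of Beurling type characterizes the sets from which estimates propagate without loss. Second, we determine all complete locally convex spaces $E$ for which the theorem holds with a given non-degenerate kernel, and we prove it for all quasi-Banach spaces.
\end{abstract}

\maketitle

\section{Introduction}

Drozhzhinov and Zav'yalov \cite{DZ02,DZ03} observed that many Tauberian theorems can be put in a common form: a bound on the averages of a vector-valued distribution forces its values to lie in a smaller space. An account of this approach and of its place in multidimensional Tauberian theory is given in the survey \cite{D16}.

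The setting is as follows. A Banach space $E$ is continuously included in a locally convex space $X$. Given $\ff\in\Sw'(\R^n,X)$ and a kernel $\varphi\in\Sw(\R^n)$, one forms the \emph{regularizing transform}
\[
M^{\ff}_\varphi(x,y)=(\ff*\varphi_y)(x),\qquad (x,y)\in\HH=\R^n\times\R_+,
\]
where $\varphi_y=y^{-n}\varphi(\cdot/y)$. If $\ff$ is $E$-valued, the transform obeys a \emph{class estimate}
\begin{equation}\label{ce}
\|M^{\ff}_\varphi(x,y)\|_E\le C(y+1/y)^k(1+|x|)^k .
\end{equation}
Drozhzhinov and Zav'yalov proved converses under a condition on the Taylor polynomials of $\hat\varphi$. The most general published converse that we know of is due to Pilipovi\'c and Vindas \cite[Thm.~4.1]{PV19}. They call $\varphi$ \emph{non-degenerate} if there is no ray from the origin on which $\hat\varphi$ vanishes identically. For such kernels they show that if $M^{\ff}_\varphi$ is $E$-valued almost everywhere, is Bochner measurable, and satisfies
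\begin{equation}\label{ice}
\int_0^\infty\!\!\int_{\R^n}(y+1/y)^{-k}(1+|x|)^{-k}\|M^{\ff}_\varphi(x,y)\|_E\,\dd x\,\dd y<\infty,
\end{equation}
then there is $\GG\in\Sw'(\R^n,X)$ such that
\begin{equation}\label{concl}
\ff-\GG\in\Sw'(\R^n,E)\qquad\text{and}\qquad \supp\hat\GG\subseteq\{0\}.
\end{equation}
When $X$ is normed, they also deduce that $\ff$ is $E$-valued on a space $\Sw_{I_\varphi}(\R^n)$ of test functions determined by the Taylor series of $\hat\varphi$ \cite[Cor.~4.1]{PV19}.

In this article we keep these kernels and relax the two other hypotheses: that the estimate involves the whole half-space, and that $E$ is a Banach space.

Regarding the first, we prove that measurability can be dropped and that \eqref{ice} can be replaced by \eqref{ce} on a set $\Lambda\subseteq\HH$, provided every limit at infinity of translates of $\Lambda$ is a set of uniqueness for the scalar transform (Theorem \ref{main}). This condition is necessary and sufficient for bounds by moderate weights to pass from $\Lambda$ to $\HH$ without loss (Theorem \ref{lossless}). It holds for every kernel if the hyperbolic distance from $z$ to $\Lambda$ tends to zero as $z\to\infty$, however slowly. Thus $\Lambda$ may be discrete, and the norm in \eqref{ice} may be raised to any positive power. On the other hand, there is a single kernel for which no fixed mesh, however fine, guarantees \eqref{concl} (Example \ref{sharp}). We also obtain the conclusion on $\Sw_{I_\varphi}(\R^n)$ for arbitrary $X$, and it is then equivalent to the hypotheses.

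Regarding the second, we prove \eqref{concl} for all quasi-Banach spaces, and we decide its validity for every complete locally convex space $E$ and every non-degenerate kernel (Theorem \ref{spaces}). If the homogeneous terms of the Taylor series of $\hat\varphi$ have no common zero in $\C^n\setminus\{0\}$, the theorem holds for all $E$. Otherwise it holds exactly when $E$ has a summation property that depends neither on $\varphi$ nor on $n$. The spaces $L^p_{\mathrm{loc}}$, $C^k$ and $\Sw'$ have this property; $C^\infty$, $\Sw$, $\Dt$ and the space of entire functions do not.

Our method replaces the Bochner integrals of \cite{PV19} by series in translates and dilates of the kernel. It starts from the reconstruction formula of \cite{PV14,PV19}. The use of limits of translates is Beurling's \cite{B}; see \cite{GOR} for a modern version. The passage from a sampling inequality to series by duality goes back to the sufficient sets of Ehrenpreis \cite{Eh}, and related arguments for vector-valued holomorphic functions appear in \cite{BFJ}. Discrete wavelet expansions are also provided by the theory of Feichtinger and Gr\"ochenig \cite{FG}. There the mesh depends on the weight, while here one set has to serve for all polynomial weights at once.

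Section \ref{prel} sets up the notation. The series expansions are established in Section \ref{exp}. Section \ref{sets} contains the Tauberian theorems on subsets of the half-space, and Section \ref{values} treats the spaces of values.

\section{Preliminaries}\label{prel}

All topological vector spaces are complex and Hausdorff. Throughout, $\varphi\in\Sw=\Sw(\R^n)$ is a fixed non-degenerate kernel, $\psi(t)=\varphi(-t)$, and $M^{\ff}=M^{\ff}_\varphi$. The Fourier transform is $\hat\rho(u)=\int\rho(t)e^{-iu\cdot t}\dd t$.

\subsection{The upper half-space}
We regard $\HH$ as a group under $(x,y)(x',y')=(x+yx',yy')$, with identity $o=(0,1)$. The hyperbolic distance $d$ and the measure $\dd\mu=y^{-n-1}\dd x\,\dd y$ are left invariant. Closed hyperbolic balls are denoted by $B(z,R)$, and $z\to\infty$ means $d(z,o)\to\infty$. Put
\[
w(z)=e^{d(z,o)},\qquad\text{so that}\qquad w+\frac1w=\frac{1+|x|^2+y^2}{y}.
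\]
Each of $w$ and $(1+|x|)(y+1/y)$ is bounded by a constant times a power of the other. A class estimate is therefore a bound $O(w^k)$.

A positive function $v$ is \emph{$k$-moderate} if $v(z)\le e^{kd(z,z')}v(z')$ for all $z,z'$, and \emph{moderate} if this holds for some $k$. Examples are $w^k$ and $y^a(1+y)^b(1+y+|x|)^c$ with real $a,b,c$.

The group acts continuously on $\Sw$ by $\pi(x,y)\rho(t)=y^{-n}\rho((t-x)/y)$, and
\[
M^{\ff}(z)=\langle\ff,\pi(z)\psi\rangle .
\]
In particular, a left translate of a regularizing transform is again one.

\subsection{Spaces of test functions}
The topology of $\Sw$ is given by the Hilbert norms $\|\rho\|_m=\|(1+|t|^2-\Delta)^m\rho\|_{L^2}$, with completions $\mathcal H_m\subseteq L^2$. For each $m$, the norm $\|\pi(z)\psi\|_m$ is $O(w(z)^k)$ for some $k$.

Let $\Sw_0$ be the space of $\rho\in\Sw$ such that $\hat\rho$ is flat at the origin. Cutting off $\hat\rho$ in a small ball shows that the functions with $\hat\rho\in\Dt(\R^n\setminus\{0\})$ are dense in $\Sw_0$. It also shows that for each $m$ there is $j_m$ such that
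\begin{equation}\label{closure}
\hat\rho(u)=O(|u|^{j_m})\quad\Longrightarrow\quad \rho\text{ lies in the $\|\cdot\|_m$-closure of }\Sw_0 .
\end{equation}

Write $P^\rho_q$ for the homogeneous term of degree $q$ in the Taylor series of $\hat\rho$ at $0$, and $I_\varphi$ for the polynomial ideal generated by all the $P_q^\varphi$. Following \cite{DZ03,PV19}, we set
\[
V=\Sw_{I_\varphi}(\R^n)=\{\rho\in\Sw:\ P^\rho_q\in I_\varphi\text{ for all }q\}.
\]
This closed subspace contains $\Sw_0$, all the functions $\pi(z)\psi$, and the spaces $P_q^\varphi(\partial)\Sw$. The transform of a scalar distribution depends only on its restriction to $V$, so we also write $M^g$ for $g\in V'$.

\subsection{Spaces of values}
Let $0<r\le1$. An $r$-seminorm is an absolutely homogeneous function $p\ge0$ such that $p^r$ is subadditive. From now on $E$ is a complete topological vector space whose topology is defined by $r$-seminorms, for one fixed $r$, and which is continuously included in a locally convex space $X$. By a \emph{seminorm of $E$} we mean a continuous $r$-seminorm. This setting covers complete locally convex spaces and, by the Aoki--Rolewicz theorem, quasi-Banach spaces.

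We write $\Sw'(\R^n,E)=L(\Sw,E)$. The notation $\ff\in\Sw'_{I_\varphi}(\R^n,E)$ means that $\ff$ maps $V$ continuously into $E$.

\section{Expansions of test functions}\label{exp}

We first extend the reconstruction formula of \cite{PV14} from $\Sw_0$ to $V$.

\begin{proposition}\label{integral}
For every $\rho\in V$ there is a continuous function $\Phi$ on $\HH$, with $\Phi=O(w^{-k})$ for all $k$, such that
\begin{equation}\label{rep}
\rho=\int_0^\infty\!\!\int_{\R^n}\Phi(x,y)\,\pi(x,y)\psi\,\frac{\dd x\,\dd y}{y}\qquad\text{in }\Sw .
\end{equation}
Consequently, $g\in V'$ is determined by $M^g$, and $\{g\in V':|M^g|\le w^k\}$ is equicontinuous for each $k$.
\end{proposition}

\begin{proof}
Put $Q_q=P_q^\psi=(-1)^qP_q^\varphi$ and choose $N$ such that $Q_0,\dots,Q_N$ generate $I_\varphi$. For $q\le N$ take $\kappa_q\in\Dt(\R_+)$ with $\int\kappa_q(y)y^{l}\,\dd y/y=\delta_{ql}$ for $0\le l\le N$, and set
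\[
\theta_q(u)=\int_0^\infty\kappa_q(y)\hat\psi(yu)\frac{\dd y}{y}.
\]
The Taylor series of $\theta_q$ is $Q_q$ plus homogeneous elements of $I_\varphi$ of degree greater than $N$. It thus equals $\sum_{l\le N}(\delta_{ql}+a_{ql})Q_l$, where the $a_{ql}$ are formal power series without constant term. The matrix $(\delta_{ql}+a_{ql})$ is invertible over $\C[[u]]$. The Taylor series of $\hat\rho$ is a combination of $Q_0,\dots,Q_N$ over $\C[[u]]$, hence also of the Taylor series of the $\theta_q$. By Borel's theorem there are $b_q\in\Dt(\R^n)$ such that $h=\hat\rho-\sum b_q\theta_q$ is flat at $0$.

By non-degeneracy and compactness of the sphere, there is a non-negative $\kappa\in\Dt(\R_+)$ such that
\[
H(u)=\int_0^\infty\kappa(y|u|)\,|\hat\psi(yu)|^2\frac{\dd y}{y}>0,\qquad u\neq0 .
\]
This function is smooth and homogeneous of degree zero. Put
\[
K(u,y)=\sum_{q\le N}b_q(u)\kappa_q(y)+\frac{h(u)}{H(u)}\,\kappa(y|u|)\,\overline{\hat\psi(yu)} .
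\]
Then $\hat\rho(u)=\int K(u,y)\hat\psi(yu)\,\dd y/y$. All derivatives of $h/H$ decrease rapidly at $0$ and at infinity, and $|u|\asymp1/y$ on the support of the last term. Hence $K(\cdot,y)=O((y+1/y)^{-k})$ in $\Sw$ for every $k$. The inverse Fourier transform $\Phi(\cdot,y)$ of $K(\cdot,y)$ has the stated decay and satisfies \eqref{rep}. The last assertion follows from \eqref{rep} and the Banach--Steinhaus theorem.
\end{proof}

Recall that sets $\Lambda_j\subseteq\HH$ converge to a closed set $\Gamma$, in the sense of Kuratowski, if every point of $\Gamma$ is the limit of a sequence $\lambda_j\in\Lambda_j$, and every cluster point of any sequence $\lambda_j\in\Lambda_j$ lies in $\Gamma$. Every sequence of sets has a convergent subsequence, possibly with empty limit.

\begin{definition}
A set $\Gamma\subseteq\HH$ is a \emph{set of uniqueness} if every scalar $f\in\Sw'(\R^n)$ with $M^f=0$ on $\Gamma$ has $M^f=0$ on $\HH$. A \emph{limit set} of $\Lambda$ is a limit of translates $z_j^{-1}\Lambda$ with $z_j\to\infty$. We call $\Lambda$ \emph{admissible} if all its limit sets are sets of uniqueness.
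\end{definition}

Both notions depend on $\varphi$. Dense sets are sets of uniqueness, and uniqueness is preserved by left translations. Adding finitely many points to $\Lambda$ does not change its limit sets. If
\begin{equation}\label{dense}
\lim_{z\to\infty}d(z,\Lambda)=0,
\end{equation}
then $\HH$ is the only limit set of $\Lambda$, so $\Lambda$ is admissible for every kernel.

\begin{proposition}\label{sampling}
Let $\Lambda$ be admissible and $k\in\N$. There are $C>0$ and a compact set $Q\subset\HH$ such that
\begin{equation}\label{samp}
\sup_{\HH}\frac{|M^f|}{v}\le C\sup_{\Lambda\cup Q}\frac{|M^f|}{v}
\end{equation}
for all $f\in\Sw'(\R^n)$ and all $k$-moderate $v$. If $\Lambda$ is also a set of uniqueness, one may take $Q=\emptyset$.
\end{proposition}

\begin{proof}
We first consider only pairs $(f,v)$ for which the left side is finite. If no $C$ and $Q$ work for these, there are $f_j$ and $k$-moderate $v_j$ with
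\[
\sup_{\HH}|M^{f_j}|/v_j=1,\qquad |M^{f_j}|\le v_j/j\quad\text{on }\Lambda\cup B(o,j).
\]
Choose $z_j$ with $|M^{f_j}(z_j)|\ge v_j(z_j)/2$. Then $z_j\to\infty$. The functionals $g_j=f_j\circ\pi(z_j)/v_j(z_j)$ satisfy
\[
|M^{g_j}|\le w^k\ \text{ on }\HH,\qquad |M^{g_j}(o)|\ge\tfrac12,\qquad |M^{g_j}|\le w^k/j\ \text{ on }z_j^{-1}\Lambda .
\]
By Proposition \ref{integral} they are equicontinuous on the separable space $V$. Passing to a subsequence, we may assume that $g_j\to g\in V'$ uniformly on compact subsets of $V$ and that $z_j^{-1}\Lambda\to\Gamma$. Then $M^{g_j}\to M^g$ locally uniformly. So $M^g$ vanishes on $\Gamma$ but not at $o$, contrary to admissibility.

If $\Lambda$ is a set of uniqueness, run the same argument without the balls $B(o,j)$. The only new case is that a subsequence of $(z_j)$ converges to some $z_0\in\HH$. Then $M^g$ vanishes on the set of uniqueness $z_0^{-1}\Lambda$, which is again a contradiction.

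It remains to show that the left side of \eqref{samp} is finite whenever $\sup_\Lambda|M^f|/v$ is. Choose $l\ge k$ with $M^f=O(w^l)$. For $\eta>0$ the weight $v+\eta w^l$ is $l$-moderate. By the case already proved,
\[
\sup_{\HH}\frac{|M^f|}{v+\eta w^l}\le C'\sup_{\Lambda\cup Q'}\frac{|M^f|}{v}<\infty,
\]
with $C'$ and the compact set $Q'$ independent of $\eta$. Let $\eta\to0$.
\end{proof}

\begin{corollary}\label{finite}
If $\Lambda$ is admissible and $D$ is a set of uniqueness, then $\Lambda\cup F$ is a set of uniqueness for some finite $F\subseteq D$.
\end{corollary}

\begin{proof}
Let $\mathcal N=\{g\in V':M^g=0\text{ on }\Lambda\}$. By \eqref{samp} with $v=1$ and Proposition \ref{integral}, the expression $\sup_Q|M^g|$ is a norm on $\mathcal N$ whose unit ball is equicontinuous on $V$. The corresponding functions $M^g|_Q$ are then equicontinuous, so this ball is precompact by the Arzel\`a--Ascoli theorem. Thus $\dim\mathcal N<\infty$. The functionals $g\mapsto M^g(z)$, $z\in D$, separate the points of $\mathcal N$, and therefore finitely many of them do.
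\end{proof}

For a countable set $\Lambda_0$, let $s(\Lambda_0)$ be the Fr\'echet space of families $(c_\lambda)_{\lambda\in\Lambda_0}$ such that $\sum|c_\lambda|w(\lambda)^k<\infty$ for all $k$.

\begin{theorem}\label{series}
Let $\Lambda$ be an admissible set of uniqueness. There is $\Lambda_0\subseteq\Lambda$, with $\sum_{\lambda\in\Lambda_0}w(\lambda)^{-a}<\infty$ for some $a>0$, such that
\[
\Sigma:s(\Lambda_0)\to V,\qquad \Sigma c=\sum_{\lambda\in\Lambda_0}c_\lambda\,\pi(\lambda)\psi,
\]
is a continuous open surjection.
\end{theorem}

\begin{proof}
For each $j\ge0$ choose a maximal $2^{-j}$-separated subset of $\{\lambda\in\Lambda:j\le d(\lambda,o)<j+1\}$. Comparison of volumes shows that it has at most $C^{j+1}$ points. The union $\Lambda_1$ of these subsets thus satisfies the summability condition. Since $d(\lambda,\Lambda_1)\to0$ as $\lambda\to\infty$ in $\Lambda$, the sets $\Lambda_1$ and $\Lambda$ have the same limit sets. By Corollary \ref{finite}, adding finitely many points of $\Lambda$ to $\Lambda_1$ gives an admissible set of uniqueness $\Lambda_0$.

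The map $\Sigma$ is clearly continuous. Let $U_k=\{c:\sum|c_\lambda|w(\lambda)^k\le1\}$. The polar of $\Sigma(U_k)$ consists of the $g\in V'$ with $|M^g|\le w^k$ on $\Lambda_0$. It is equicontinuous by Propositions \ref{sampling} and \ref{integral}. By the bipolar theorem, the closure of $\Sigma(U_k)$ is a neighborhood of zero in $V$, for every $k$. A continuous linear map between Fr\'echet spaces with this property is open and onto, by the Banach--Schauder lemma.
\end{proof}

\section{Tauberian class estimates on subsets of the half-space}\label{sets}

\subsection{The Tauberian theorem}
We say that $\ff\in\Sw'(\R^n,X)$ satisfies a \emph{class estimate on $\Lambda$} if $M^{\ff}(\Lambda)\subseteq E$ and, for each seminorm $p$ of $E$, there are $k$ and $C$ such that
\[
p(M^{\ff}(\lambda))\le Cw(\lambda)^k,\qquad\lambda\in\Lambda .
\]
The exponent must be allowed to depend on $p$ if all elements of $\Sw'(\R^n,E)$ are to qualify.

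\begin{theorem}\label{main}
Let $\varphi$ be non-degenerate, let $\Lambda$ be admissible, and let $\ff\in\Sw'(\R^n,X)$. Then $\ff\in\Sw'_{I_\varphi}(\R^n,E)$ if and only if the following two conditions hold:
\begin{enumerate}
\item[(i)] $\{z\in\HH:M^{\ff}(z)\in E\}$ is a set of uniqueness (for instance, it is dense);
\item[(ii)] $\ff$ satisfies a class estimate on $\Lambda$.
\end{enumerate}
In that case $\ff$ satisfies a class estimate on $\HH$, and $P_q^\varphi(\partial)\ff\in\Sw'(\R^n,E)$ for all $q$.

If $E$ is a Banach or quasi-Banach space, then {\rm(i)} and {\rm(ii)} are also equivalent to the existence of $\GG\in\Sw'(\R^n,X)$ such that
\begin{equation}\label{strong}
\ff-\GG\in\Sw'(\R^n,E),\qquad\supp\hat\GG\subseteq\{0\},\qquad M^{\GG}=0 .
\end{equation}
\end{theorem}

\begin{proof}
If $\ff\in\Sw'_{I_\varphi}(\R^n,E)$, the class estimate on $\HH$ holds because $\pi(z)\psi$ lies in $V$ and has polynomial growth in each norm. This gives (i) and (ii). The assertion on $P_q^\varphi(\partial)\ff$ follows from $P_q^\varphi(\partial)\Sw\subseteq V$.

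Assume (i) and (ii). By Corollary \ref{finite} we may add to $\Lambda$ finitely many points at which $M^{\ff}\in E$, so that it becomes a set of uniqueness. Admissibility and (ii) are unaffected. Take $\Lambda_0$, $a$ and $\Sigma$ from Theorem \ref{series}. For a seminorm $p$ of $E$ and $c\in s(\Lambda_0)$,
\[
\sum_{\lambda\in\Lambda_0}p\big(c_\lambda M^{\ff}(\lambda)\big)^r\le C^r\Big(\sup_\lambda|c_\lambda|w(\lambda)^{k+a/r}\Big)^r\sum_{\lambda\in\Lambda_0}w(\lambda)^{-a}.
\]
Hence $\sum c_\lambda M^{\ff}(\lambda)$ converges in $E$ and depends continuously on $c$. The same series converges in $X$ to $\langle\ff,\Sigma c\rangle$. So $\ff\circ\Sigma$ is a continuous map into $E$. Since $\Sigma$ is open and onto, $\ff\in\Sw'_{I_\varphi}(\R^n,E)$.

If $E$ is quasi-Banach, then $\|\langle\ff,\rho\rangle\|_E\le C\|\rho\|_m$ on $V$ for some $m$. Extend $\ff|_V$ by continuity to the closure of $V$ in $\mathcal H_m$, and compose with the orthogonal projection onto that closure. This gives $\mathbf g\in\Sw'(\R^n,E)$ such that $\GG=\ff-\mathbf g$ vanishes on $V$. As $V$ contains $\Sw_0$ and all $\pi(z)\psi$, we obtain \eqref{strong}. Conversely, \eqref{strong} gives $M^{\ff}=M^{\ff-\GG}$, whence (i) and (ii).
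\end{proof}

Case (c) of the next corollary, with $\beta=1$ and $E$ a Banach space, contains \cite[Thm.~4.1]{PV19}.

\begin{corollary}\label{measure}
Let $E$ be a Banach or quasi-Banach space, and suppose that $M^{\ff}(z)\in E$ almost everywhere. Each of the following conditions implies all the conclusions of Theorem \ref{main}.
\begin{enumerate}
\item[(a)] A class estimate holds on a set satisfying \eqref{dense}.
\item[(b)] A class estimate holds outside a measurable set $U$ with $\mu(U\cap B(z,1))\to0$ as $z\to\infty$.
\item[(c)] The function $\|M^{\ff}\|_E$ is measurable and $\int w^{-k}\|M^{\ff}\|_E^\beta\,\dd\mu<\infty$ for some $k$ and some $\beta>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Under (c), the bound $\|M^{\ff}\|_E\le w^{k/\beta}$ holds outside a set of finite measure, which gives (b). Under (b), the set $U$ cannot contain balls of a fixed radius whose centers tend to infinity. Its complement therefore satisfies \eqref{dense}. Under (a), Theorem \ref{main} applies.
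\end{proof}

For particular kernels there are many more admissible sets.

\begin{example}[\emph{The heat kernel}]
Let $\varphi(t)=P(t)e^{-|t|^2/4}$ be non-degenerate, with $P$ a polynomial. The $\Sw$-valued map $z\mapsto\pi(z)\psi$ extends holomorphically to a complex neighborhood of $\HH$. So every scalar transform is real analytic, and sets of positive measure are sets of uniqueness.

Suppose that $\Lambda$ is measurable and $\mu(\Lambda\cap B(z,R))\ge\gamma$ for some $R,\gamma>0$ and all $z$. If $z_j^{-1}\Lambda\to\Gamma$, every neighborhood of the compact set $\Gamma\cap B(o,R)$ contains $z_j^{-1}\Lambda\cap B(o,R)$ for large $j$. Hence $\mu(\Gamma)\ge\gamma$, and $\Lambda$ is an admissible set of uniqueness. A class estimate on $\Lambda$ thus yields the conclusions of Theorem \ref{main}, with no assumption at all on $M^{\ff}$ outside $\Lambda$.
\end{example}

\subsection{Optimality}
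In Corollary \ref{measure}, the limits zero in (a) and (b) cannot be replaced by small positive bounds, even if those bounds are allowed to depend on the kernel.

\begin{example}\label{sharp}
Let $\phi$ be the infinite convolution of the functions $4^j\mathbf 1_{[0,4^{-j}]}$, $j\ge1$. It belongs to $\Dt(\R)$, is supported in $[0,1/3]$, and has integral $1$ \cite[Thm.~1.3.5]{H}. Differentiating each of the first $N$ factors once shows that $\phi^{(N)}$ is supported in $2^N$ intervals of length $4^{-N}/3$. The kernel $\varphi(t)=\phi(t_1)\cdots\phi(t_n)$ is non-degenerate, and $K_N=\supp\partial_1^N\varphi$ has Lebesgue measure at most $2^{-N}$.

Take $E=c_0$ and $X=\C^\N$. Choose $b_m>0$ with $b_m\|\partial_1^m\varphi\|_\infty\le1/m!$, and let $\ff=(b_m\partial_1^m\delta)_{m\ge N}$. Then
\[
M^{\ff}(x,y)=\big(b_my^{-n-m}(\partial_1^m\varphi)(x/y)\big)_{m\ge N}
\]
is a continuous $c_0$-valued function on $\HH$. It vanishes outside $U=\{(x,y):x/y\in K_N\}$. In the coordinates $(\xi,y)$ with $\xi=x/y$ we have $\dd\mu=\dd\xi\,\dd y/y$, so
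\[
\mu(U\cap B(z,1))\le2^{1-N}\qquad\text{for all }z .
\]
In particular, given $\varepsilon>0$, every point is within distance $\varepsilon$ of $\HH\setminus U$ if $N$ is large. Nevertheless \eqref{concl} fails. The components of $\GG$ would be polynomials, and those of $\ff-\GG$ would have a common finite order, which is impossible.
\end{example}

We now show that admissibility is the exact condition for estimates to extend from $\Lambda$ to the half-space with the same weight.

\begin{theorem}\label{lossless}
For a non-degenerate $\varphi$ and a set $\Lambda\subseteq\HH$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Lambda$ is admissible.
\item[(b)] Whenever $E\subseteq X$ is a Banach space, $v$ is moderate, $\ff\in\Sw'(\R^n,X)$ satisfies condition {\rm(i)} of Theorem \ref{main}, and $M^{\ff}$ is $E$-valued with $\|M^{\ff}\|_E\le v$ on $\Lambda$, the transform is $E$-valued on $\HH$ and $\|M^{\ff}\|_E=O(v)$ there.
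\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). Since $v=O(w^k)$ for some $k$, Theorem \ref{main} gives $\ff\in\Sw'_{I_\varphi}(\R^n,E)$. In particular $M^{\ff}$ is $E$-valued and locally bounded. Apply \eqref{samp} to the compositions of $\ff|_V$ with the functionals in the unit ball of $E'$. This gives (b).

Suppose now that (a) fails. There are $z_j\to\infty$ with $z_j^{-1}\Lambda\to\Gamma$, a scalar $f\in\Sw'(\R^n)$ with $M^f=0$ on $\Gamma$, and a point $z_*$ with $M^f(z_*)\ne0$. Choose $m$ with $f\in\mathcal H_m'$, and then $k\ge1$ with $\|\pi(z)\psi\|_m=O(w(z)^{k-1})$. Normalize $f$ so that $|M^f(z_*)|=2w(z_*)^k$. Since $M^f/w^k$ is continuous and vanishes on $\Gamma$ and at infinity,
\begin{equation}\label{small}
\sup_{z_j^{-1}\Lambda}|M^f|/w^k\to0 .
\end{equation}

We may assume that $z_j^{-1}$ converges to a point $\xi$ of the boundary $\R^n\cup\{\infty\}$. As $d(z_j^{-1}z,z_j^{-1})=d(z,o)$, also $z_j^{-1}z\to\xi$, locally uniformly in $z$. The space $\Dt(\R^n\setminus\{\xi\})$ is dense in $\mathcal H_m'$, because its annihilator in $\mathcal H_m\subseteq L^2$ is zero. So it contains functions $g_i$, $i\ge1$, with
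\begin{equation}\label{approx}
|M^{g_i}-M^f|\le\tfrac12\,4^{-i}w^k .
\end{equation}
Each $M^{g_i}(x,y)=(g_i*\varphi_y)(x)$ is bounded, say by $A_i$, and tends to zero at $\xi$.

Fix numbers $c_l\ge1$ such that $c_l\ge4^ic_iA_i$ for $i<l$. We choose points $a_i$ inductively among the $z_j$, and put
\[
M_i(z)=c_iM^{g_i}(a_i^{-1}z),\qquad v_i(z)=c_iw(a_i^{-1}z)^k .
\]
If $a_i$ is taken far enough along the sequence, then
\begin{equation}\label{hump}
|M_i|\le4^{-i}v_i\ \text{ on }\Lambda,\qquad |M_i|\le4^{-i}v_l\ \text{ on }\HH\ \text{ for all }l\ne i .
\end{equation}
Indeed, the first inequality follows from \eqref{small} and \eqref{approx}. For $l>i$ the second follows from the choice of $c_l$, whatever $a_l$ is. For $l<i$ it can be arranged because $v_l\to\infty$ at infinity, while $M_i$ is bounded by $c_iA_i$ and tends to zero locally uniformly as $a_i$ moves along the sequence.

The weight $v=\inf_lv_l\ge1$ is $k$-moderate. Each $M_i$ is the transform of a scalar tempered distribution $f_i$. Take $E=c_0$, $X=\C^\N$ and $\ff=(2^if_i)_{i\ge1}$. By \eqref{hump} with $l=1$, the transform $M^{\ff}$ is $c_0$-valued everywhere. By \eqref{hump} again, $\|M^{\ff}\|_E\le v$ on $\Lambda$. At the point $a_iz_*$, however, \eqref{approx} gives $|M_i|\ge v_i\ge v$, so that $\|M^{\ff}\|_E\ge2^iv$. Thus (b) fails.
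\end{proof}

Theorem \ref{lossless} does not say that admissibility is necessary for \eqref{concl} alone. For some kernels it is not: if $\int\varphi\neq0$, an estimate on the strip $\R^n\times(0,1]$ is enough \cite[Sect.~4.2]{PV19}. We do not characterize the sets that suffice when a loss in the weight is allowed.

\section{The spaces of values}\label{values}

For general $E$, Theorem \ref{main} provides correction terms with spectrum in an arbitrarily small ball. Indeed, let $\chi\in\Dt(\R^n)$ equal $1$ near the origin and put $\hat\GG=\chi\hat\ff$. Then $\ff-\GG$ is the composition of $\ff$ with a continuous map $\Sw\to\Sw_0$, so it is $E$-valued. Whether the ball can be reduced to the origin depends on the following property.

\begin{definition}
A sequence $(\vv_\nu)_{\nu\ge1}$ in $E$ is \emph{tempered} if $p(\vv_\nu)$ has at most polynomial growth for each seminorm $p$ of $E$. We say that $E$ has \emph{property} (D) if, for every tempered sequence, there are $\mm_0,\mm_1,\ldots\in E$ such that for each seminorm $p$
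\begin{equation}\label{D}
\lim_{L\to\infty}p\Big(\mm_j-\sum_{\nu\le L}\nu^{-j}\vv_\nu\Big)=0\qquad\text{for all $j\ge j(p)$.}
\end{equation}
\end{definition}

The partial sums of this Dirichlet series are always $p$-Cauchy for large $j$. What is required is that their limits be represented by vectors of $E$. Proposition \ref{metric} below turns this into a growth condition when $E$ is metrizable.

\begin{theorem}\label{spaces}
Let $\varphi$ be non-degenerate, and let $E$ be a complete locally convex space or, more generally, any space as in Section \ref{prel}. The following are equivalent.
\begin{enumerate}
\item[(a)] For every locally convex $X$ in which $E$ is continuously included, each $\ff\in\Sw'(\R^n,X)$ satisfying a class estimate on $\HH$ admits a decomposition \eqref{concl}.
\item[(b)] For every such $X$ and every admissible $\Lambda$, each $\ff\in\Sw'(\R^n,X)$ satisfying {\rm(i)} and {\rm(ii)} of Theorem \ref{main} admits a decomposition \eqref{strong}.
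\item[(c)] The polynomials $P_q^\varphi$ have no common zero in $\C^n\setminus\{0\}$, or $E$ has property {\rm(D)}.
\end{enumerate}
\end{theorem}

The proof uses the splitting theorem of Vogt and Wagner \cite[Thm.~30.1]{MV}: an exact sequence $0\to F_1\to F_2\to F_3\to0$ of nuclear Fr\'echet spaces splits if $F_1$ has property $(\Omega)$ and $F_3$ has property (DN). Power series spaces and their quotients have $(\Omega)$. A space with a fundamental sequence of norms satisfying $|\cdot|_k^2\le C_k|\cdot|_0|\cdot|_{2k}$ has (DN), and $\Sw$ is such a space \cite[Ch.~29]{MV}. We denote by $s$ the space of rapidly decreasing sequences.

\begin{proof}[Proof of Theorem \ref{spaces}]
Clearly (b) implies (a).

\smallskip
(a)$\Rightarrow$(c). Let $\zeta\in\C^n\setminus\{0\}$ be a common zero of the $P_q^\varphi$, and let $(\vv_\nu)$ be tempered. Take $h\in\Dt(\R^n)$ equal to $e^{-i\zeta\cdot t}$ near $0$, and put $T_\nu(\rho)=\int\rho(t)h(t/\nu)\,\dd t$. Taylor's formula for $h$ gives the moment expansion (cf.\ \cite{EK})
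\begin{equation}\label{moment}
\Big|T_\nu(\rho)-\sum_{j<N}P_j^\rho(\zeta)\nu^{-j}\Big|\le C_N\nu^{-N}\int_{\R^n}|t|^N|\rho(t)|\,\dd t .
\end{equation}
For $\rho\in V$ all the numbers $P_j^\rho(\zeta)$ vanish. Therefore $A\rho=\sum_\nu T_\nu(\rho)\vv_\nu$ defines an operator $A\in L(V,E)$.

The dual $E'$ separates points, so a Hamel basis $J$ of $E'$ gives a continuous inclusion of $E$ in $X=\C^J$. Extending each coordinate of $A$ by the Hahn--Banach theorem, we get $\ff\in\Sw'(\R^n,X)$ with $\ff|_V=A$. It satisfies a class estimate on $\HH$. By (a), some $\mathbf g\in\Sw'(\R^n,E)$ agrees with $A$ on $\Sw_0$.

Choose $\rho_j\in\Sw$ with $\hat\rho_j(u)=(u\cdot\bar\zeta/|\zeta|^2)^j$ near $0$. By \eqref{moment}, $T_\nu(\rho_j)=\nu^{-j}+b_{j\nu}$ with $(b_{j\nu})_\nu\in s$. Define
\[
\mm_j=\langle\mathbf g,\rho_j\rangle-\sum_\nu b_{j\nu}\vv_\nu\in E .
\]
Given $p$, choose $N$ with $\sum\nu^{-Nr}p(\vv_\nu)^r<\infty$. Then choose $m$ such that $p(\langle\mathbf g,\rho\rangle)$ and $\int(1+|t|)^N|\rho|$ are bounded by $C\|\rho\|_m$ on $\Sw$. By \eqref{moment} there are $\varepsilon_L\to0$ with
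\[
p\Big(\langle\mathbf g,\rho\rangle-\sum_{\nu\le L}T_\nu(\rho)\vv_\nu\Big)\le\varepsilon_L\|\rho\|_m,\qquad\rho\in\Sw_0 .
\]
Both sides are $\|\cdot\|_m$-continuous on $\Sw$. By \eqref{closure}, the inequality holds for $\rho=\rho_j$ when $j\ge j_m$. This proves \eqref{D}.

\smallskip
(c)$\Rightarrow$(b). By Theorem \ref{main}, it suffices to extend every $A\in L(V,E)$ to an element of $L(\Sw,E)$: subtracting an extension of $\ff|_V$ from $\ff$ leaves a distribution $\GG$ that vanishes on $V$.

By Borel's theorem and the open mapping theorem, $\Sw/V$ is isomorphic to the product of the graded pieces of $\C[u]/I_\varphi$. By the Nullstellensatz, it is finite-dimensional exactly when the $P_q^\varphi$ have no common zero in $\C^n\setminus\{0\}$. In that case $V$ is complemented and we are done. We may therefore assume that $E$ has (D) and that there is a continuous surjection $q_1:\Sw\to\C^\N$ with kernel $V$. We solve the extension problem in a model space and then transfer the solution.

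\emph{The model.} Let $Z$ be the Fr\'echet space of sequences having an asymptotic expansion $c_\nu\sim\sum_{j\ge0}a_j\nu^{-j}$, with the increasing norms
\[
|c|_N=\sum_{j<N}|a_j|+\sup_\nu\nu^N|R_N(c)_\nu|,\qquad R_N(c)_\nu=c_\nu-\sum_{j<N}a_j\nu^{-j}.
\]
The map $g\mapsto(g(1/\nu))$ takes $C^\infty[0,1]$ onto $Z$ (cf.\ \cite{FR}). To see this, match the $a_j$ by Borel's theorem, and interpolate the rapidly decreasing remainder by bumps of width comparable to $\nu^{-2}$. Hence $Z$ is nuclear. The map $q_2c=(a_j)$ takes $Z$ onto $\C^\N$ and has kernel $s$.

We check that $Z$ has (DN). Fix $k\ge1$. For an integer $t\ge1$ put $\sigma=|c|_0+t^{-2k}|c|_{2k}$. Taking $\nu=lt$ gives
\[
\Big|\sum_{j<2k}a_jt^{-j}l^{-j}\Big|\le\sigma,\qquad l=1,\dots,2k .
\]
Inverting a Vandermonde matrix, we get $|a_j|\le C_kt^j\sigma$ for $j<2k$. It follows that $\nu^k|R_k(c)_\nu|\le C_kt^k\sigma$ for all $\nu$. For $\nu\le t$ this is seen from the definition of $R_k$, and for $\nu>t$ from the identity $R_k(c)_\nu=\sum_{k\le j<2k}a_j\nu^{-j}+R_{2k}(c)_\nu$. Thus
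\[
|c|_k\le C_k\big(t^k|c|_0+t^{-k}|c|_{2k}\big).
\]
Choosing $t$ with $t^{2k}\asymp|c|_{2k}/|c|_0$ gives $|c|_k^2\le C_k|c|_0|c|_{2k}$.

\emph{Extension in the model.} Every operator $s\to E$ has the form $c\mapsto\sum c_\nu\vv_\nu$ with $(\vv_\nu)$ tempered. Take $\mm_j$ from (D). For a seminorm $p$, let $E_p$ be the completion of $(E/\ker p,p)$, and set
\[
U_pc=\sum_{j<N}a_j\mm_j+\sum_\nu R_N(c)_\nu\vv_\nu\in E_p,\qquad c\in Z .
\]
For large $N$ the series converges, $U_p$ is continuous, and by \eqref{D} it does not depend on $N$. The maps $U_p$ are therefore compatible. Since $E$ is complete, it is the projective limit of the $E_p$. We obtain $U\in L(Z,E)$ extending the given operator.

\emph{Transfer.} The nuclear Fr\'echet space $\{(\rho,c)\in\Sw\times Z:q_1\rho=q_2c\}$ projects onto $\Sw$ with kernel $s$, and onto $Z$ with kernel $V$. By Theorem \ref{series}, applied to $\HH$, the space $V$ is a quotient of a power series space, so it has $(\Omega)$. By the splitting theorem both projections have continuous linear right inverses. These give operators
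\[
\Theta:\Sw\to Z,\quad\Psi:Z\to\Sw\qquad\text{with}\qquad q_2\Theta=q_1,\quad q_1\Psi=q_2 .
\]
In particular $\Theta(V)\subseteq s$, $\Psi(s)\subseteq V$, and $\rho-\Psi\Theta\rho\in V$ for all $\rho\in\Sw$. Let $U\in L(Z,E)$ extend $A\Psi|_s$. Then $\rho\mapsto A(\rho-\Psi\Theta\rho)+U\Theta\rho$ is the required extension of $A$.
\end{proof}

\begin{proposition}\label{metric}
Let the topology of $E$ be given by seminorms $p_1\le p_2\le\cdots$, and let $F_i=E/\ker p_i$ carry the quotient topology of $E$. Then $E$ has property {\rm(D)} if and only if, for every $i$ and every tempered sequence $(\vv_\nu)$ in $E$, there is $k$ such that $(\nu^{-k}\vv_\nu)$ is bounded in $F_i$.
\end{proposition}

\begin{proof}
Each $F_i$ is complete and metrizable, its topology is defined by $r$-seminorms, and $p_i$ is continuous on it. If the condition holds, there are $J_1<J_2<\cdots$ such that $\sum\nu^{-j}\vv_\nu$ converges in $F_i$ for $j\ge J_i$. For $J_i\le j<J_{i+1}$ let $\mm_j\in E$ represent its sum in $F_i$, and put $\mm_j=0$ for $j<J_1$. Then \eqref{D} holds for $p_i$ whenever $j\ge J_i$.

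Conversely, assume (D) and fix $i$ and $(\vv_\nu)$. For $j$ so large that $\sum\nu^{-jr}p_i(\vv_\nu)^r<\infty$, consider the closed subspace
\[
W_j=\Big\{(b,\mm)\in\ell^\infty\times F_i:\ \lim_{L\to\infty}p_i\Big(\mm-\sum_{\nu\le L}b_\nu\nu^{-j}\vv_\nu\Big)=0\Big\}.
\]
The projections $W_j\to\ell^\infty$ are injective. Their ranges cover $\ell^\infty$, by (D) applied to the sequences $(b_\nu\vv_\nu)$. One of the ranges is therefore of the second category, and that projection is an isomorphism by the open mapping theorem for complete metrizable spaces. For this $j$ the map $b\mapsto\mm$ is continuous from $\ell^\infty$ to $F_i$. It sends the unit vectors to $\nu^{-j}\vv_\nu$, so this sequence is bounded.
\end{proof}

For a Fr\'echet space with a continuous norm, the condition says that every operator $s\to E$ is bounded on some neighborhood of zero. Spaces with that property were characterized by Vogt \cite{V}.

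\begin{example}[\emph{Spaces with property} (D)]
Proposition \ref{metric} applies whenever all the $F_i$ are normable. This is so for $L^p_{\mathrm{loc}}(\Omega)$ with $p\ge1$, for $C^k(\Omega)$ with $k$ finite, and for countable products of Banach spaces.

Normable quotients are not necessary. Consider the space of sequences with the norms $p_i(x)=\sup_{l\ge1}|x_l|e^{l^i}$, and suppose that $p_i(\vv_\nu)\le\nu^{k_i}$ for $\nu\ge2$. The $l$th term in $p_i(\vv_\nu)$ is at most $\nu^{k_1+1}$ if $e^{l^i}\le\nu$, and at most $\exp((k_{i+1}+1)l^i-l^{i+1})$ otherwise. Hence $(\nu^{-k_1-1}\vv_\nu)$ is bounded.

The strong dual $F'$ of a Fr\'echet space, for instance $\Sw'$ or $\mathcal E'$, also has (D). A tempered sequence in $F'$ defines a separately continuous, hence continuous, bilinear form on $s\times F$. So $(\nu^{-k}\vv_\nu)$ is bounded for some $k$, and the series in \eqref{D} converges in $F'$ for large $j$.
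\end{example}

\begin{example}[\emph{Spaces without property} (D)]
In $C^\infty(\R)$, $\Sw(\R)$ or $\Dt(\R)$, take $\vv_\nu(\xi)=\chi(\xi)e^{i\nu\xi}$, where $\chi\in\Dt(\R)$ equals $1$ on $[-1,1]$. Let $p$ be the supremum over $[-1,1]$. Since $\sum\nu^{-j}e^{i\nu\xi}$ is not smooth at $0$ for any $j\ge2$, property (D) fails. It also fails for the space of entire functions: for $\vv_\nu(\xi)=\nu^\xi$, the sum on the unit disc is the Riemann zeta function at $j-\xi$, which has no entire extension.

For these spaces the Tauberian theorem therefore depends on the kernel. It holds if $\int\varphi\ne0$. In dimension one it holds exactly when some moment of $\varphi$ is non-zero. For $n\ge2$ it fails for the Mexican hat $\hat\varphi(u)=|u|^2e^{-|u|^2}$, since all the $P_q^\varphi$ vanish at $(1,i,0,\dots,0)$.
\end{example}

\end{document}
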